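\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ii}[1]{\langle #1\rangle^{\delta'}}
\newcommand{\dist}{\mathtt{d}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\GM}{G_{\max}}
\newcommand{\Gm}{G_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\frac{2}{n+1}}
\newcommand{\rt}{\frac{1}{n+1}}

\title{Duality of Floating and Illumination Bodies:\\ Degenerate Curvature and Cases of Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mordhorst and Werner found the asymptotic distance between the floating body and the polar of the illumination body of the polar, for centrally symmetric bodies of class $C^2_+$. We prove their formula for all convex bodies of class $C^2$, where a counterexample had been expected. The formula fails in the class $C^{1,1}$. Up to dimensional constants it holds for every convex body in dimensions two and three, and in higher dimensions for every body with one point of positive curvature. We also find the exact asymptotics for $B_p^n$, $1<p<2$. Finally, we disprove in the plane the conjecture that the two bodies coincide only for ellipsoids.
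\end{abstract}

\section{Introduction}

The floating body of a convex body is what remains when all caps of a given volume are removed. The illumination body consists of the points that can be joined to the body at a given cost in volume. The first notion goes back to Dupin, and its convex version to B\'ar\'any and Larman \cite{BL} and Sch\"utt and Werner \cite{SW90}. The second is due to Werner \cite{W94}. Both lead to the affine surface area, and both have been carried over to other geometries, e.g., in \cite{ABW,BW}.

Polarity turns cutting by a halfspace into adding a point. Werner \cite{W06} therefore proposed that the polar of a floating body is close to an illumination body of the polar. Mordhorst and Werner made this quantitative for centrally symmetric bodies of class $C^2_+$ and for $B^n_p$, $2\le p<\infty$, in \cite{MW1}, and for centrally symmetric polytopes in \cite{MW2}. They asked whether their smooth formula survives when the curvature may vanish, and expected that it does not. They asked for results on more general bodies. They also conjectured that exact duality characterizes ellipsoids.

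In this paper we address these three questions. Our starting point is that the volume of a cap of $K$ and the volume added to $K^\circ$ by the dual point are, to first order, the same integral transform of two cone measures.

The next two subsections contain the notation and the results. Section \ref{Background} reduces the problem to a comparison of two integrals. Upper bounds are proved in Section \ref{Upper} and lower bounds in Section \ref{Lower}. Section \ref{Plane} treats equality in the plane.

\subsection{Notation}

Throughout, $n\ge2$ and $K\subseteq\R^n$ is a convex body with the origin in its interior. No symmetry is assumed. We write $K^\circ$ for its polar, $\|\cdot\|_K$ for its gauge and $h_K$ for its support function. The symbol $|\cdot|$ denotes the Euclidean norm, or volume in the appropriate dimension, and $B^n_p$ is the unit ball of $\ell_p^n$. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. We reserve
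\[
c_n=\frac12\left(\frac{n+1}{|B_2^{n-1}|}\right)^{\ex}.
\]

A point $x\in\partial K$ is \emph{normal} if $\partial K$ is twice differentiable there in the sense of Aleksandrov. With $u(x)$ the outer unit normal and $\kappa(x)$ the Gauss curvature, we then put
\[
g(x)=g_K(x)=\frac{\kappa(x)}{\langle x,u(x)\rangle^{n+1}}.
\]
A normal point with $g(x)>0$ is \emph{elliptic}. Points $x\in\partial K$ and $y\in\partial K^\circ$ are \emph{dual} if $\langle x,y\rangle=1$. A regular boundary point has exactly one dual point.

\subsection{Statement of principal results}

The floating body $K_\delta$ is the intersection of all halfspaces that miss at most the volume $\delta|K|$ of $K$. The illumination body is $K^\delta=\{x:|\conv[K,x]|\le(1+\delta)|K|\}$. As in \cite{MW1}, let
\[
\dist(K_1,K_2)=\inf\{\lambda\ge1:\lambda^{-1}K_1\subseteq K_2\subseteq\lambda K_1\},\qquad \ii{K}=\big((K^\circ)^{\delta'}\big)^\circ,
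\]
and, whenever the origin is interior to $K_\delta$,
\[
\dist_K(\delta)=\inf_{\delta'>0}\dist\big(K_\delta,\ii{K}\big).
\]

Let $\mu=\mu_K$ be the cone measure on $\partial K$, so that $\mu(A)=|\{rx:0\le r\le1,\ x\in A\}|$. Let $\nu=\nu_K$ be the image of $\mu_{K^\circ}$ under the almost everywhere defined map that sends a point of $\partial K^\circ$ to its dual point. By Aleksandrov's theorems, $\mu$-almost every point is normal, and $g$ is the density of the absolutely continuous part of $\nu$ with respect to $\mu$ (see \cite{Fig,Sch}). We put
\[
a=\max\{t:t\mu\le\nu\}\in[0,\infty),\qquad b=\inf\{t:\nu\le t\mu\}\in(0,\infty],
\]
\[
\Gm=c_n\big(a|K|^2\big)^{\rt},\qquad \GM=c_n\big(b|K|^2\big)^{\rt}.
\]
If $K$ is of class $C^2$, then $\nu=g\mu$, $a=\min g$ and $b=\max g$. So these are the invariants of \cite{MW1}.

\begin{thm}\label{main1}
Let $K$ be of class $C^2$. Then
\[
\lim_{\delta\to0}\frac{\dist_K(\delta)-1}{\delta^{\ex}}=\GM-\Gm .
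\]
\end{thm}

For centrally symmetric $K$, the upper bound is Theorem 1.1 of \cite{MW1}. Theorem 1.2 there gives equality if, in addition, $K$ is of class $C^2_+$ or $K=B^n_p$. Theorem \ref{main1} shows that the counterexample anticipated after that theorem does not exist. The smoothness hypothesis cannot be lowered to $C^{1,1}$.

\begin{prop}\label{capsule}
The body $K=B_2^n+[-e_1,e_1]$ satisfies $\displaystyle\limsup_{\delta\to0}\,(\dist_K(\delta)-1)\,\delta^{-\ex}<\GM-\Gm$.
\end{prop}

Up to constants, however, the formula needs no smoothness.

\begin{thm}\label{main2}
Suppose that $n\le3$ or that $K$ has an elliptic point. Then
\[
c\,(\GM-\Gm)\le\liminf_{\delta\to0}\frac{\dist_K(\delta)-1}{\delta^{\ex}}\le\limsup_{\delta\to0}\frac{\dist_K(\delta)-1}{\delta^{\ex}}\le C\,(\GM-\Gm).
\]
If $\Gm>0$, the first inequality holds with $c=1$.
\end{thm}

Elliptic points exist whenever $K$ has positive affine surface area, and in particular whenever $\GM<\infty$. For $\GM=\infty$, the next theorem identifies the order of $\dist_K(\delta)-1$.

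\begin{thm}\label{main3}
Let $\GM=\infty$. Then $(\dist(K,K_\delta)-1)\,\delta^{-\ex}\to\infty$ as $\delta\to0$. If $K$ has an elliptic point, then
\[
\lim_{\delta\to0}\frac{\dist_K(\delta)-1}{\dist(K,K_\delta)-1}=1 .
\]
If $n\le3$, then for every such $K$, with or without elliptic points, the quotient lies in $[c,1]$ for small $\delta$.
\end{thm}

For $B^n_p$ with $1<p<2$, only a lower bound is given in \cite{MW1}. It turns out to be exact.

\begin{cor}\label{lp}
For $1<p<2$,
\[
\lim_{\delta\to0}\frac{\dist_{B^n_p}(\delta)-1}{\delta^{\frac{p}{n-1+p}}}=\frac1p\left(\frac{(n-1+p)\,|B^n_p|}{|B^{n-1}_p|}\right)^{\frac{p}{n-1+p}}.
\]
\end{cor}

We also obtain the characterization of ellipsoids in \cite[Corollary 1.3]{MW1} without smoothness or symmetry, and from approximate equality along a sequence.

\begin{cor}\label{ellipsoid}
Suppose that $n\le3$ or that $K$ has an elliptic point. If $\dist_K(\delta_j)-1=o(\delta_j^{2/(n+1)})$ for some sequence $\delta_j\to0$, then $K$ is an ellipsoid centered at the origin.
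\end{cor}

Mordhorst and Werner conjectured that the equality $S_\delta=\ii{S}$ characterizes ellipsoids among centrally symmetric bodies $S$. Corollary \ref{ellipsoid} confirms this, in the stated generality, when equality holds along a sequence $\delta_j\to0$. For a single $\delta$ the conjecture is false.

\begin{thm}\label{main4}
Let $S\subseteq\R^2$ be centrally symmetric, of class $C^2_+$ and of area $\pi$. Parametrize $\partial S$ by $\gamma$ with $\det(\gamma,\gamma')=1$, and let $0<\delta<\frac12$.
\begin{enumerate}
\item We have $S_\delta=\ii{S}$ for some $\delta'>0$ if and only if there is $\alpha\in(0,\pi)$ such that
\begin{equation}\label{SB}
\det\big(\gamma(t),\gamma(t+\alpha)\big)=\alpha-2\pi\delta\qquad\text{for all }t.
\end{equation}
\item For a dense set of $\delta\in(0,\frac12)$, this happens for some real analytic $S$ that is not an ellipse.
\end{enumerate}
\end{thm}

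Curves for which the determinant in (\ref{SB}) is constant are the \emph{self-B\"acklund} curves of Bialy, Bor and Tabachnikov \cite{BBT}. The examples in the second part are theirs, and our contribution is the link in the first part. The situation resembles that of the homothety conjecture, which holds along sequences \cite{SW94,WY} and fails in the plane for single values of $\delta$ \cite{ANRSY}; see also \cite{Z}.

Two questions are not settled here. One is the lower bound in Theorem \ref{main2} for bodies without elliptic points when $n\ge4$. The other is the conjecture for a single $\delta$ when $n\ge3$.

\section{Background}\label{Background}

We use John's theorem and the following standard facts (see \cite{Fig,Sch}). If $\Omega$ is a convex body of dimension at most $n$ with the origin in its interior, then $|\Omega||\Omega^\circ|\ge c$. If its centroid is the origin, then $|\Omega||\Omega^\circ|\le C$. The Monge--Amp\`ere measure of a convex function $\varphi$ is $\omega(A)=|\partial\varphi(A)|$, and it is weakly continuous under locally uniform convergence.

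For $\eta\in\R^n$, put
\[
V(\eta)=|\{x\in K:\langle x,\eta\rangle\ge1\}|,\qquad W(\eta)=n\big(|\conv[K^\circ,\eta]|-|K^\circ|\big).
\]
We always write $v=\delta|K|$ and $w=n\delta'|K^\circ|$. When the origin is interior to $K_\delta$,
\begin{equation}\label{levels}
(K_\delta)^\circ=\overline{\conv}\,\{V\le v\},\qquad (K^\circ)^{\delta'}=\{W\le w\}.
\end{equation}
We compute $V$ in polar coordinates, and $W$ by decomposing $\conv[K^\circ,\eta]\setminus K^\circ$ into cones with apex $\eta$. This gives
\begin{equation}\label{transform}
V(\eta)=\int_{\{\langle x,\eta\rangle>1\}}\big(1-\langle x,\eta\rangle^{-n}\big)\,d\mu(x),\qquad
W(\eta)=n\int(\langle x,\eta\rangle-1)_+\,d\nu(x).
\end{equation}
Define the convex function $P(\eta)=n\int(\langle x,\eta\rangle-1)_+\,d\mu(x)$. Then
\begin{equation}\label{VP}
aP\le W\le bP,\qquad\text{and}\qquad V\le P\le(1+h)^{n+1}V\quad\text{on }(1+h)K^\circ .
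\end{equation}

Next we introduce a chart at a pair of dual points $x,y$. A map in $SL(n)$, acting on $K^\circ$ by its inverse transpose, brings both points to $e_n$ and changes none of our quantities. Put
\[
\varphi(z)=\|(z,1)\|_K-1,\qquad X(z)=\frac{(z,1)}{1+\varphi(z)}\in\partial K,\qquad z\in\R^{n-1}.
\]
The function $\varphi$ is convex, has bounded sublevel sets, and satisfies $\varphi\ge\varphi(0)=0$. Let $\varphi^*$ be its Legendre transform and $\omega$ its Monge--Amp\`ere measure.

The points dual to $X(z)$ are the subgradients of $\|\cdot\|_K$ at $(z,1)$, that is, the points $Y(p)=(p,1-\varphi^*(p))$ with $p\in\partial\varphi(z)$. Since $(z,1)$ is an outer normal vector of $K^\circ$ at $Y(p)$, we have
\begin{equation}\label{chart}
d\mu=\tfrac1n(1+\varphi)^{-n}dz,\qquad d\mu_{K^\circ}=\tfrac1n(1+\varphi(z))\,dp,\qquad d\nu=\tfrac1n(1+\varphi)\,d\omega .
\end{equation}
If $x$ is normal, then $g(x)=\det D^2\varphi(0)$. If $y$ is normal, then $g_{K^\circ}(y)=\det D^2\varphi^*(0)$.

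For $h>0$ we have $\langle X(z),(1+h)y\rangle-1=(h-\varphi)/(1+\varphi)$. Hence
\[
W_y(h):=W((1+h)y)=\int(h-\varphi)_+\,d\omega .
\]
We compare this with
\[
U_y(h):=\int(h-\varphi)_+\,dz=\frac1{|y|}\int_{\{\langle\xi,y\rangle=1\}}(1+h-\|\xi\|_K)_+\,d\xi .
\]
The last expression shows that $U_y$ does not depend on the chart. Both functions are positive and continuous in $(y,h)$. By (\ref{chart}),
\begin{equation}\label{PU}
P((1+h)y)\le U_y(h)\le(1+h)^{n+1}P((1+h)y).
\end{equation}
For $\lambda\ge1$, the inequalities $\varphi(\lambda z)\ge\lambda\varphi(z)\ge0$ give
\begin{equation}\label{growth}
\lambda U_y(h)\le U_y(\lambda h)\le\lambda^nU_y(h),\qquad \lambda W_y(h)\le W_y(\lambda h).
\end{equation}

Define continuous functions $f_v$ and $i_w$ on $\partial K^\circ$ by $U_y(f_v(y))=v$ and $W_y(i_w(y))=w$. They increase with $v$ and $w$, and they tend to $0$ uniformly as $v,w\to0$. Put
\[
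T=T(v)=\max f_v,\qquad \Delta=\Delta(v)=\inf_{w>0}\max|f_v-i_w| .
\]
Letting $w\to0$ shows that $\Delta\le T$.

\begin{lem}\label{reduction}
As $\delta\to0$, we have $\dist(K,K_\delta)-1=(1+o(1))T$ and $\dist_K(\delta)-1=\Delta+o(T)$.
\end{lem}

\begin{proof}
Let $\eps=\dist(K,K_\delta)-1$, which tends to $0$, and let $\lambda=(1+\eps)^{n+1}$. By (\ref{levels}), (\ref{VP}) and the convexity of $P$,
\[
\{P\le v\}\subseteq(K_\delta)^\circ\subseteq\{P\le\lambda v\}.
\]
For $y\in\partial K^\circ$, define $\phi(y)$ by $(1+\phi(y))y\in\partial (K_\delta)^\circ$. Then $\max\phi=\eps$, and (\ref{PU}) gives $v\le U_y(\phi(y))\le\lambda^2v$. So $f_v\le\phi\le\lambda^2f_v$ by (\ref{growth}), which proves the first claim.

Since $\dist$ is invariant under polarity,
\[
\dist\big(K_\delta,\ii{K}\big)-1=\max\frac{|\phi-i_w|}{1+\min(\phi,i_w)} .
\]
The denominator lies in $[1,1+\eps]$, and the second claim follows.
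\end{proof}

\begin{lem}\label{asymp}
Let $x\in\partial K$ be normal, with dual point $y$. Then, as $v\to0$,
\[
f_v(y)=\big(g(x)^{\rt}+o(1)\big)\,c_nv^{\ex}.
\]
If $x$ is elliptic, then, as $w\to0$,
\[
i_w(y)=\big(g(x)^{-\rt}+o(1)\big)\,c_nw^{\ex}.
\]
The first formula is uniform over all dual pairs if $K$ is of class $C^2$. The second is uniform if $K$ is of class $C^2_+$.
\end{lem}

\begin{proof}
Let $h_j\to0$, and let $(x_j,y_j)\to(x,y)$ be dual pairs. For the pointwise statements we take the constant sequence. If $K$ is of class $C^2$, we choose the normalizing linear maps to converge, so that the functions $\varphi_j$ converge to $\varphi$ in $C^2$ near $0$.

In both cases, $\psi_j(z)=\varphi_j(\sqrt{h_j}\,z)/h_j$ tends locally uniformly to $Q(z)=\frac12\langle D^2\varphi(0)z,z\rangle$. With $\omega_j$ the Monge--Amp\`ere measure of $\psi_j$,
\[
h_j^{-\frac{n+1}2}U_{y_j}(h_j)=\int(1-\psi_j)_+\,dz,\qquad h_j^{-\frac{n+1}2}W_{y_j}(h_j)=\int(1-\psi_j)_+\,d\omega_j .
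\]
If $g(x)>0$, convexity keeps the sets $\{\psi_j<1\}$ in a fixed ball. The two integrals then tend to $c_n^{-(n+1)/2}g(x)^{-1/2}$ and $c_n^{-(n+1)/2}g(x)^{1/2}$. If $g(x)=0$, the first integral tends to infinity by Fatou's lemma. Now take $h_j=f_{v_j}(y_j)$ or $h_j=i_{w_j}(y_j)$. Uniformity follows by compactness.
\end{proof}

The next lemma uses gradient estimates of Aleksandrov type, familiar from the Monge--Amp\`ere equation.

\begin{lem}\label{product}
Let $y\in\partial K^\circ$ and $h>0$.
\begin{enumerate}
\item $U_y(h)\,W_y(h)\ge c\,h^{n+1}$.
\item If $b<\infty$, then $W_y(h)\le\frac b4U_y(h)+Ch^{n+1}/U_y(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\Omega=\{\varphi<h/2\}$. If $p$ is interior to $\frac h2\Omega^\circ$, then $\varphi-\langle p,\cdot\rangle$ vanishes at $0$ and is positive on $\partial\Omega$. Hence $p\in\partial\varphi(\Omega)$. Therefore $W_y(h)\ge(h/2)^n|\Omega^\circ|$, while $U_y(h)\ge(h/2)|\Omega|$.

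2. Let $\Omega=\{\varphi<h\}$, with centroid $z_0$. By convexity,
\begin{equation}\label{base}
h|\Omega|/n\le U_y(h)\le h|\Omega|.
\end{equation}
Put $\eps=1/(4n^2)$ and $\Omega'=z_0+(1-\eps)(\Omega-z_0)$. By (\ref{chart}), $d\omega\le b\,dz$. So $\Omega\setminus\Omega'$ contributes at most $bhn\eps|\Omega|\le\frac b4U_y(h)$ to $W_y(h)$.

For $z\in\Omega'$ we have $z+\eps(\Omega-z_0)\subseteq\Omega$, and thus $\partial\varphi(z)\subseteq\frac h\eps(\Omega-z_0)^\circ$. So $\Omega'$ contributes at most $Ch^n/|\Omega|\le Ch^{n+1}/U_y(h)$.
\end{proof}

If $b<\infty$, then $W_y\le bU_y$ by (\ref{VP}) and (\ref{PU}). The first part of the lemma then gives
\begin{equation}\label{Tbound}
T^{n+1}\le Cbv^2 .
\end{equation}
In this case, Lemma \ref{reduction} allows us to replace $\dist_K(\delta)-1$ by $\Delta$ in Theorems \ref{main1} and \ref{main2}.

\section{Upper Bounds}\label{Upper}

\begin{prop}\label{upperC2}
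If $K$ is of class $C^2$, then $\limsup_{\delta\to0}\Delta\,\delta^{-\ex}\le\GM-\Gm$.
\end{prop}

\begin{proof}
If $a=0$, use $\Delta\le T$ and Lemma \ref{asymp}. If $a>0$, take $w=\sqrt{ab}\,v$, as in \cite{MW1}. Uniformly over dual pairs,
\[
f_v(y)-i_w(y)=\Big(g(x)^{\rt}-\big(ab/g(x)\big)^{\rt}+o(1)\Big)c_nv^{\ex}.
\]
The main term increases with $g(x)\in[a,b]$. So its modulus is at most $b^{\rt}-a^{\rt}$.
\end{proof}

\begin{prop}\label{upper}
If $b<\infty$, then $\limsup_{\delta\to0}\Delta\,\delta^{-\ex}\le C(\GM-\Gm)$.
\end{prop}

\begin{proof}
We claim that $\Delta\le(1-\frac ab+o(1))T$. This is clear if $a=0$. Otherwise take $w=av$. By (\ref{VP}) and (\ref{PU}),
\[
a(1+T)^{-n-1}v\le W_y(f_v(y))\le bv .
\]
With (\ref{growth}) we get $\frac abf_v\le i_w\le(1+T)^{n+1}f_v$, which proves the claim. It remains to use (\ref{Tbound}) and $1-\frac ab\le(n+1)(1-\Gm/\GM)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{capsule}]
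We have $g=0$ on the cylindrical part of $\partial K$ and $g=(1+|u_1|)^{-n-1}$ on the two hemispheres, where $u$ is the normal. Thus $a=0$ and $b=1$. Let $y\in\partial K^\circ$ and $0<h\le1$. By symmetry assume that $y_1\ge0$, and put $u=y/|y|$.

The cap of $K$ determined by $(1+h)y$ contains a cap of $e_1+B^n_2$ of height $h/(1+h)$. Since $V((1+h)y)\le U_y(h)$, it follows that $T\le(1+o(1))c_nv^{\ex}$.

Now consider the points $x=e_1+\theta$ with $|\theta|=1$, $\theta_1\ge0$ and $\langle\theta,u\rangle\ge1-h/4$. They lie in $\partial K$ and fill at least half of a spherical cap. Hence they have $\nu$-measure at least $ch^{(n-1)/2}$. They also satisfy $\langle x,(1+h)y\rangle\ge1+h/2$. So $W_y(h)\ge ch^{(n+1)/2}$, and $i_w\le Cw^{\ex}$ for small $w$.

Take $w=\eps v$, with $\eps\in(0,\frac12)$ so small that $i_w\le\frac12c_nv^{\ex}$. From $W_y\le U_y$ and (\ref{growth}) we get $i_w\ge\eps f_v$. Therefore $\Delta\le(1-\eps+o(1))c_nv^{\ex}=(1-\eps+o(1))\GM\,\delta^{\ex}$.
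\end{proof}

\section{Lower Bounds}\label{Lower}

\subsection{The $C^2$-Case}

We adapt the two-point comparison of \cite[Section 4.1]{MW1}. The two points need not be extremal, and nothing is required of the rest of the boundary.

\begin{lem}\label{twopoint}
Let $x_1,x_2$ be elliptic points with $g_1=g(x_1)\le g_2=g(x_2)$. Then
\[
\liminf_{v\to0}\Delta\,v^{-\ex}\ge c_n\big(g_2^{\rt}-g_1^{\rt}\big).
\]
\end{lem}

\begin{proof}
Let $y_1,y_2$ be the dual points, and let $w_0=\sqrt{g_1g_2}\,v$. By monotonicity in $w$, the quantity $\max|f_v-i_w|$ is at least $i_{w_0}(y_1)-f_v(y_1)$ if $w\ge w_0$. It is at least $f_v(y_2)-i_{w_0}(y_2)$ if $w\le w_0$. By Lemma \ref{asymp}, both differences equal $(g_2^{1/(n+1)}-g_1^{1/(n+1)}+o(1))c_nv^{2/(n+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The function $g$ is continuous on the connected set $\partial K$, so it takes every value in $[a,b]$. Apply Lemma \ref{twopoint} with $g_2=b$ and with positive values $g_1$ tending to $a$. This is possible also when $a=0$. Proposition \ref{upperC2} gives the opposite inequality.
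\end{proof}

\subsection{The Case $\GM<\infty$}

For general bodies, $g$ may jump from $0$ to $b$. We then use the continuity of $f_v$ in place of that of $g$.

\begin{lem}\label{middle}
Let $\min f_v\le\ell\le\max f_v$ and $\max|f_v-i_w|\le\ell/(4n)$. Then there are $y\in\partial K^\circ$ and $0<t\le2\ell$ with
\[
W_y(t)=w\qquad\text{and}\qquad\tfrac34v\le U_y(t)\le\tfrac43v.
\]
\end{lem}

\begin{proof}
Choose $y$ with $f_v(y)=\ell$, and put $t=i_w(y)$. By (\ref{growth}), $U_y(t)/v$ lies between $(1-\frac1{4n})^n\ge\frac34$ and $(1+\frac1{4n})^n\le\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} for $\GM<\infty$]
The upper bound is Proposition \ref{upper}. We have $\nu=g\mu$, and $a,b$ are the essential infimum and supremum of $g$. If $a>0$, Lemma \ref{twopoint} gives the lower bound with $c=1$.

Let $a=0$, and put $s=c_n(bv^2)^{\rt}=\GM\,\delta^{\ex}$. Let $\tau\in(0,\frac12)$ be a dimensional constant to be fixed below, and let
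\[
\eps=\min\Big\{\frac{\tau}{4n},\ \frac12\Big(\big(\tfrac34\big)^{\rt}-\big(\tfrac13\big)^{\rt}\Big)\Big\}.
\]
Choose normal points with $g(x_1)<\tau^{n+1}b$ and $g(x_2)\ge\frac34b$, and let $y_1,y_2$ be their dual points. For small $v$, Lemma \ref{asymp} gives $f_v(y_1)<\tau s<f_v(y_2)$.

Suppose that $\max|f_v-i_w|\le\eps s$ for some $w$. Lemma \ref{middle} with $\ell=\tau s$ and the second part of Lemma \ref{product} give
\[
w\le\frac{bv}3+C\frac{(\tau s)^{n+1}}v\le\frac{bv}2,
\]
once $\tau$ is fixed small enough. By Lemma \ref{asymp},
\[
f_v(y_2)-i_w(y_2)\ge f_v(y_2)-i_{bv/2}(y_2)\ge\Big(\big(\tfrac34\big)^{\rt}-\big(\tfrac13\big)^{\rt}+o(1)\Big)s .
\]
For small $v$ this exceeds $\eps s$, a contradiction. Hence $\Delta\ge\eps s$.
\end{proof}

\subsection{The Case $\GM=\infty$}

\begin{lem}\label{Tlarge}
If $b=\infty$, then $Tv^{-\ex}\to\infty$ as $v\to0$.
\end{lem}

\begin{proof}
Let $\eps>0$. We first show that $K^\circ$ has a normal point $y$ with $g_{K^\circ}(y)<\eps$. Otherwise $\nu_{K^\circ}\ge\eps\mu_{K^\circ}$. Given a Borel set $A\subseteq\partial K$, let $A'$ be the set of regular points of $\partial K^\circ$ whose dual point lies in $A$. Every point dual to a point of $A'$ lies in $A$. Thus
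\[
\eps\nu_K(A)=\eps\mu_{K^\circ}(A')\le\nu_{K^\circ}(A')\le\mu_K(A),
\]
which contradicts $b=\infty$.

In the chart at such a $y$, there is a positive definite matrix $M$ with $\det M<\eps$ and $\varphi^*(p)\le\frac12\langle Mp,p\rangle$ near $0$. For small $h$ we thus have $\varphi^*\le h$ on $\mathcal E=\{\langle Mp,p\rangle\le2h\}$. The inequality $\langle p,z\rangle\le\varphi(z)+\varphi^*(p)$ gives $\{\varphi<h\}\subseteq2h\mathcal E^\circ$. Hence $U_y(h)\le C\sqrt\eps\,h^{(n+1)/2}$, and $T\ge f_v(y)\ge c\,\eps^{-\rt}v^{\ex}$ for small $v$.
\end{proof}

In low dimensions, the following estimate takes the place of the second part of Lemma \ref{product}.

\begin{lem}\label{lowdim}
Let $n\le3$ and let $v$ be small. If $0<t\le T$ and $U_y(t)\le2v$, then $W_y(t)\le C\sqrt{t/T}\;T^{n+1}/v$.
\end{lem}

\begin{proof}
\emph{Step 1: caps of $K^\circ$.} We show that for every $x\in\partial K$, the cap $R=\{\eta\in K^\circ:\langle x,\eta\rangle\ge1-3T\}$ satisfies
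\begin{equation}\label{dualcap}
|R|\le CT^{n+1}/v .
\end{equation}
By John's theorem, $R\supseteq\eta_0+\mathcal E$, where $\mathcal E$ is a centered ellipsoid with $|\mathcal E|\ge c|R|$. Put $\eta=(1+6T)\eta_0$. For small $v$ we have $\langle x,\eta\rangle>1+2T\ge\dist(K,K_\delta)$. Hence $\eta\notin(K_\delta)^\circ$, and $V(\eta)>v$.

Let $\xi\in K$ with $\langle\xi,\eta\rangle\ge1$. Then $1-6T\le\langle\xi,\eta_0\rangle\le1$, and so $|\langle\xi,\cdot\rangle|\le6T$ on $\mathcal E$. This applies in particular to $\xi=x$. Therefore $\xi-x\in12T\,Q^\circ$, where $Q=\conv[\mathcal E,\pm\eta_0]$.

Since $|\langle x,\cdot\rangle|\le3T$ on $\mathcal E$ and $\langle x,\eta_0\rangle\ge\frac12$, we have $|Q|\ge c|\mathcal E|/T$. Thus $v\le(12T)^n|Q^\circ|\le CT^{n+1}/|R|$.

\emph{Step 2: reduction to a covering.} In the chart at $y$, let $\Omega=\{\varphi<t\}$ and $E=\partial\varphi(\Omega)$. Then $W_y(t)\le t|E|$, and $\varphi^*\le h_\Omega$ on $E$. For $z\in\overline\Omega$, consider the convex set
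\[
F(z)=\{p:\varphi^*(p)-\langle p,z\rangle\le T\},
\]
which contains $0$. If $p$ is interior to $F(z)$, then $\langle X(z),Y(p)\rangle\ge\frac{1-T}{1+T}\ge1-2T$. So $\lambda Y(p)$ belongs to the cap $R$ of $x=X(z)$ for $1-T\le\lambda\le1$. By (\ref{chart}), $|R|\ge T|F(z)|/n$, and (\ref{dualcap}) yields
\begin{equation}\label{cell}
|F(z)|\le CT^n/v .
\end{equation}
It therefore suffices to cover $E$ by $C\sqrt{T/t}$ of the sets $F(z)$. For $n=2$, the two endpoints of $\Omega$ give such a covering.

\emph{Step 3: the covering for $n=3$.} By (\ref{base}) and John's theorem, after an area-preserving linear change of $z$ the diameter $r$ of $\Omega$ satisfies $r^2\le Cv/t$. Let $\sigma=\sup_{p\in E}|p|$. Choose $p_0\in E$ with $|p_0|\ge\sigma/2$, and $z_0\in\overline\Omega$ with $\langle p_0,z_0\rangle=h_\Omega(p_0)$. Then $p_0\in F(z_0)$.

For $p\in E$ we have $\varphi^*(p)-\langle p,z_0\rangle\le r|p|$. So $p\in F(z_0)$ if $|p|\le T/r$. Otherwise, by convexity, $F(z_0)$ contains the triangle with vertices $0$, $p_0$ and $Tp/(r|p|)$. By (\ref{cell}), the sine of the angle between $p$ and $p_0$ is then at most $C\theta$, where $\theta=rT^2/(\sigma v)$. Thus the directions of the points of $E\setminus F(z_0)$ lie in at most two arcs of total length at most $C\theta$.

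Consider the pairs $(u,z)$ such that $u$ lies in these arcs and is an outer normal of $\Omega$ at $z\in\partial\Omega$. They form at most two curves. Along them, $u$ travels a distance at most $C\theta$ and $z$ a distance at most $Cr$. Given $N\ge1$, cut the curves into at most $CN$ pieces, on each of which $u$ varies by at most $\theta/N$ and $z$ by at most $r/N$. Pick a pair $(u_k,z_k)$ in each piece.

If $p=|p|u\in E$ and $(u,z)$ lies in the $k$-th piece, then
\[
\varphi^*(p)-\langle p,z_k\rangle\le|p|\langle u,z-z_k\rangle\le|p|\langle u-u_k,z-z_k\rangle\le\frac{\sigma\theta r}{N^2}\le\frac{CT^2}{tN^2}.
\]
For $N$ a sufficiently large multiple of $\sqrt{T/t}$, this gives $p\in F(z_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first claim follows from Lemmas \ref{reduction} and \ref{Tlarge}. Letting $\delta'\to0$ shows that the quotient is at most $1$. It remains to bound $\Delta/T$ from below.

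Let $0<\eps<1$, and suppose that $\max|f_v-i_w|\le(1-\eps)T$. At a point $y^*$ with $f_v(y^*)=T$ we then have $i_w(y^*)\ge\eps T$. By Lemma \ref{product},
\begin{equation}\label{top}
vw\ge U_{y^*}(\eps T)\,W_{y^*}(\eps T)\ge c(\eps T)^{n+1}.
\end{equation}

Suppose first that $K$ has an elliptic point, with dual point $y_0$. Since $i_w(y_0)\le2T$, Lemma \ref{asymp} gives $w\le W_{y_0}(2T)=O(T^{(n+1)/2})$. Then (\ref{top}) gives $T^{(n+1)/2}=O(v)$, with a constant depending on $K$ and $\eps$. By Lemma \ref{Tlarge}, this is impossible for small $v$. So $\Delta/T\to1$.

Now let $n\le3$, and let $\tau\in(0,\frac12)$. Lemma \ref{asymp}, applied at any normal point, gives $\min f_v=O(v^{\ex})=o(T)$. Suppose that $v$ is small and that $\max|f_v-i_w|\le\tau T/(4n)$. Lemma \ref{middle} with $\ell=\tau T$ and Lemma \ref{lowdim} give $vw\le C\sqrt\tau\,T^{n+1}$. If $\tau$ is a small enough dimensional constant, this contradicts (\ref{top}) with $\eps=\frac12$. Hence $\Delta\ge\tau T/(4n)$.
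\end{proof}

Theorem \ref{main3} contains the case $\GM=\infty$ of Theorem \ref{main2}, whose proof is now complete.

\begin{proof}[Proof of Corollary \ref{ellipsoid}]
By Theorem \ref{main2}, $a=b$, that is, $\nu=b\mu$. After radial projection to the sphere, this says that the surface area measure of $K^\circ$ has the density $b\,h_{K^\circ}^{-n-1}$. Petty's theorem \cite{Petty} states that a convex body with this property is an ellipsoid. It holds without any regularity assumption \cite{DM}.

So $K$ is an ellipsoid, with center $z$, say. Then $g^{1/(n+1)}$ is proportional to $\langle x-z,u(x)\rangle/\langle x,u(x)\rangle$. This is constant only if $z=0$.
\end{proof}

\subsection{The $B_p^n$-Case}

\begin{proof}[Proof of Corollary \ref{lp}]
At boundary points with nonzero coordinates, $g(x)=(p-1)^{n-1}\prod|x_i|^{p-2}$. So these points are elliptic, and $b=\infty$. Put $\theta=\frac{n-1+p}p$. By Theorem \ref{main3} and Lemma \ref{reduction}, it suffices to show that
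\begin{equation}\label{minU}
\min_yU_y(h)=(1+o(1))\,\frac{|B_p^{n-1}|}{n-1+p}\,(ph)^\theta\qquad\text{as }h\to0 .
\end{equation}
For $y=e_n$ we have $\varphi(z)=(1+\|z\|_p^p)^{1/p}-1$, and $U_y(h)$ has exactly this asymptotic behavior.

For any dual pair $x,y$ and $\zeta\in y^\perp$, put $\psi(\zeta)=\frac12(\|x+\zeta\|_p+\|x-\zeta\|_p)-1$. The inequality $t-1\le(t^p-1)/p$ and Clarkson's inequality $|s+t|^p+|s-t|^p\le2(|s|^p+|t|^p)$ give $\psi(\zeta)\le\|\zeta\|_p^p/p$. By convexity of the positive part,
\[
U_y(h)\ge\frac1{|y|}\int_{y^\perp}(h-\psi)_+\,d\zeta\ge\frac{|B^n_p\cap y^\perp|}{|y|}\cdot\frac{(ph)^\theta}{n-1+p}.
\]

Let $h_j\to0$, and let $(x_j,y_j)\to(x,y)$ be dual pairs. If $y=\pm e_i$, the last estimate gives the lower bound in (\ref{minU}) along this sequence.

Otherwise $x$ has two nonzero coordinates. Choose unit vectors $\zeta_j\in y_j^\perp$ supported on these coordinates. Then $\psi_j(t\zeta_j)=O(t^2)$ for small $t$, uniformly in large $j$. So, for some $\rho>0$, the convex set $\{\psi_j\le h_j/2\}$ contains $\pm\rho h_j^{1/2}\zeta_j$ and the centered ball of radius $\rho h_j^{1/p}$ in $y_j^\perp$. Hence $U_{y_j}(h_j)$ is at least a constant times $h_j^{\theta+1/2-1/p}$. As $p<2$, we get $U_{y_j}(h_j)/h_j^\theta\to\infty$. This proves (\ref{minU}).
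\end{proof}

\section{Equality in the Plane}\label{Plane}

We write $[\cdot,\cdot]$ for the determinant. In the setting of Theorem \ref{main4}, $\gamma(t+\pi)=-\gamma(t)$ and $\gamma''=-q\gamma$ with $q>0$. Moreover, $g=q$, $d\mu=\frac12dt$ and $d\nu=\frac12q\,dt$.

\begin{proof}[Proof of Theorem \ref{main4}, Part 1]
By a theorem of Meyer and Reisner \cite{MR}, every line that cuts off the area $v=\pi\delta$ from the centrally symmetric body $S$ supports $S_\delta$. So $(S_\delta)^\circ=\{V\le v\}$. Outside $S^\circ$, both $V$ and $W$ increase strictly along rays. By (\ref{levels}), we must therefore decide when $W$ is constant on the curve $\{V=v\}$.

For $s<t<s+\pi$, let $D=[\gamma(s),\gamma(t)]>0$, with partial derivatives $D_s,D_t$. The line through $\gamma(s)$ and $\gamma(t)$ is $\{\langle\cdot,\eta\rangle=1\}$, where $\langle\xi,\eta\rangle=[\xi,\gamma(t)-\gamma(s)]/D$. We have $2V(\eta)=t-s-D$, and by strict convexity
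\[
1+D_s=D\langle\gamma'(s),\eta\rangle>0,\qquad 1-D_t=-D\langle\gamma'(t),\eta\rangle>0 .
\]
So the curve $\{V=v\}$ is given by a function $t=t(s)$ with
\begin{equation}\label{tprime}
(1-D_t)\,t'=1+D_s .
\end{equation}
Differentiating $\langle\gamma(s),\eta\rangle=\langle\gamma(t),\eta\rangle=1$ along this curve gives
\[
-\langle\gamma(s),\eta'\rangle=\langle\gamma(t),\eta'\rangle=(1+D_s)/D.
\]
Thus $\eta'$ is nonzero and orthogonal to $\gamma(s)+\gamma(t)$.

By (\ref{transform}), $\nabla W(\eta)=\int_s^tq\gamma=\gamma'(s)-\gamma'(t)$. Hence $W$ is constant on the curve if and only if, along it,
\[
0=[\gamma(s)+\gamma(t),\gamma'(s)-\gamma'(t)]=-(D_s+D_t).
\]
By (\ref{tprime}), this means $t'=1$, that is, $t(s)=s+\alpha$ for a constant $\alpha\in(0,\pi)$. Since $2V=t-s-D$, this is equivalent to (\ref{SB}).
\end{proof}

For the second part we use the curves of \cite[Section 4]{BBT}. They come from Lam\'e's equation and are modeled on Wegner's solutions of Ulam's floating body problem \cite{Weg}. We need them to be convex and we need to locate $\alpha$, so we include a short derivation.

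\begin{proof}[Proof of Theorem \ref{main4}, Part 2]
Fix integers $k\ge3$ and $1\le j\le k-2$, and let $J=(j\pi/k,(j+1)\pi/k)$. Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice generated by $\pi/k$ and $2i\tau$, where $\tau>0$ is large. For real $t$ and $\alpha\in J$, put
\[
\wp_0(t)=\wp(t+i\tau),\qquad Z(t)=\zeta(t+i\tau+\alpha)-\zeta(t+i\tau)-\zeta(\alpha).
\]
These functions are real, analytic and $\pi/k$-periodic, and $\wp_0$ is not constant. The addition theorem and $\zeta'=-\wp$ (see \cite[Chapter XX]{WW}) give
\begin{equation}\label{addition}
Z^2=\wp_0(t+\alpha)+\wp_0(t)+\wp(\alpha),\qquad Z'=\wp_0(t)-\wp_0(t+\alpha).
\end{equation}
The trigonometric expansions of $\wp$ and $\zeta$ show that, as $\tau\to\infty$,
\[
\wp_0\to-\frac{k^2}3,\qquad\wp(\alpha)\to\frac{k^2}{\sin^2k\alpha}-\frac{k^2}3,\qquad Z\to-k\cot k\alpha ,
\]
uniformly in $t$ and locally uniformly in $\alpha\in J$.

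\emph{The curve.} Consider the equation $\gamma''=-q\gamma$ with $q=\lambda-2\wp_0$. For a constant potential $\sigma^2$, the monodromy over a period $\pi/k$ has the trace $2\cos(\sigma\pi/k)$, which is strictly decreasing near $\sigma=1$. By the intermediate value theorem, we can choose $\lambda=\lambda(\tau)\to1-2k^2/3$ so that the trace for $q$ equals $2\cos(\pi/k)$. Then $q\to1$ uniformly.

Identify $\R^2$ with $\mathbb C$. There is a solution with
\[
\gamma(t+\pi/k)=e^{i\pi/k}\gamma(t),\qquad[\gamma,\gamma']=1,\qquad\gamma(0)>0,
\]
and it converges to $e^{it}$ in $C^2$ as $\tau\to\infty$. For large $\tau$, it bounds a centrally symmetric analytic body $S$ of class $C^2_+$ and area $\pi$. Since $g=q$ is not constant, $S$ is not an ellipse.

\emph{The shift.} Define $m>0$ by $m^{-2}=\lambda+\wp(\alpha)$. This is possible for large $\tau$, since the right-hand side tends to $1+k^2\cot^2k\alpha$. By (\ref{addition}),
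\[
q(t)=m^{-2}-Z^2-Z',\qquad q(t+\alpha)=m^{-2}-Z^2+Z'.
\]
Put $\tilde\gamma=m(\gamma'-Z\gamma)$. Then $\tilde\gamma'=-\gamma/m-Z\tilde\gamma$, and therefore
\[
\tilde\gamma''=-q(t+\alpha)\tilde\gamma,\qquad[\gamma,\tilde\gamma]=m,\qquad[\tilde\gamma,\tilde\gamma']=1 .
\]
So $\tilde\gamma(t)$ and $\gamma(t+\alpha)$ solve the same equation, with the same simple Floquet multiplier and the same Wronskian. Hence $\tilde\gamma(t)=\rho\,\gamma(t+\alpha)$, where $|\rho|=1$ and $\rho$ is continuous in $\alpha$.

As $\tau\to\infty$, we have $\rho\to e^{i\vartheta(\alpha)}$ locally uniformly on $J$, where
\[
\vartheta(\alpha)=\operatorname{arccot}(k\cot k\alpha)-\alpha\in(-\pi,\pi)
\]
and $\operatorname{arccot}$ takes values in $(0,\pi)$. At the endpoints of $J$, the function $\vartheta$ has the limits $-j\pi/k<0$ and $\pi-(j+1)\pi/k>0$. So for every large $\tau$ there is $\alpha\in J$ with $\rho=1$.

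For this $\alpha$ we have $[\gamma(t),\gamma(t+\alpha)]=m$. This is (\ref{SB}) with
\[
\delta=\frac{\alpha-m}{2\pi}=\frac{\alpha-\sin\alpha}{2\pi}+o(1)\qquad(\tau\to\infty).
\]
The map $\alpha\mapsto(\alpha-\sin\alpha)/(2\pi)$ is a homeomorphism of $(0,\pi)$ onto $(0,\frac12)$. Every open subinterval of $(0,\pi)$ contains the closure of one of the intervals $J$. Hence the values of $\delta$ so obtained are dense in $(0,\frac12)$.
\end{proof}

\end{document}
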